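# On the Minimum Interference Range Assignment Problem in One Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Radio stations on a line must choose transmission ranges so that the directed communication graph is connected, either strongly or towards a single sink. The goal is to minimize the *interference*, the largest number of ranges that contain one station. Brise, Buchin, Eversmann, Hoffmann and Mulzer (2014) solved the sink version in $n^{O(\log n)}$ time and left open whether polynomial time is possible.

We answer this question negatively, assuming the Exponential Time Hypothesis. Neither version can be solved in $n^{o(\log n)}$ time, and interference at most $k$ cannot be decided in $f(k)\,n^{o(k)}$ time. We also give an $n^{O(k)}$-time algorithm for strong connectivity, so both bounds are tight for both versions.

The lower bound extends to approximation. Under the same hypothesis, no polynomial-time algorithm has additive error $o(\sqrt{\log n})$, although the optimum is always $O(\log n)$.

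## 1 Introduction

A station in a wireless network is heard by every station within its range, whether or not the message is meant for it. A station that lies in many ranges suffers collisions, and the resulting retransmissions waste energy. Topology control therefore seeks ranges that keep the network connected while exposing each station to few of them. This receiver-centric view of interference was developed in [6, 8].

Let $P$ be a set of $n$ points on a line. A *range assignment* is a function $\rho:P\to\mathbb R_{\ge0}$. A point $p$ with $\rho(p)>0$ has the *ball* $[p-\rho(p),p+\rho(p)]$, and a point of range zero has no ball. The *communication graph* contains the edge $(p,q)$ if $q$ lies in the ball of $p$. The interference at a point of $P$ is the number of balls containing it, and the interference of $\rho$ is the maximum over $P$. An assignment is *valid* if some point, called a *sink*, is reachable from all points.

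The 1D MinInterference problem asks for a valid assignment of minimum interference, denoted by $\mathrm{OPT}(P)$. Its *strong* version requires a strongly connected graph, and its optimum is denoted by $\mathrm{OPT}_{sc}(P)$. Giving the sink a range that contains all of $P$ shows that
$$\mathrm{OPT}(P)\le \mathrm{OPT}_{sc}(P)\le \mathrm{OPT}(P)+1. \tag{1}$$

Fussen et al. [6] showed that interference $O(\log n)$ is always achievable and sometimes necessary. Brise et al. [3] proved that the strong version is NP-complete in the plane. On the line, they computed $\mathrm{OPT}$ in time $n^{O(\mathrm{OPT})}$, and hence in time $n^{O(\log n)}$. These results parallel those of Buchin [4] and Tan et al. [9] for the model with symmetric links. When the *total* interference is minimized instead, the problem on the line is solvable in $O(n^3)$ time [1].

The algorithm of [3] makes NP-hardness on the line unlikely, and its authors left the existence of a polynomial-time algorithm open. We know of no later improvement, and of no hardness result for this problem. We prove that both running times of [3] are optimal up to the constant in the exponent, unless the Exponential Time Hypothesis (ETH) fails (Theorem 15). The proof covers the strong version, for which we supply a matching algorithm (Theorem 2). Thus, under ETH, both decision problems are neither in P nor NP-hard.

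Our reduction can be iterated to widen the gap between positive and negative instances. This excludes additive error $o(\sqrt{\log n})$ in polynomial time. It also makes the lower bounds independent of whether a station's own ball is counted, since that convention changes the optimum by at most one.

Throughout, running times omit a factor polynomial in the bit length of the input.

## 2 An Exact Algorithm for Strong Connectivity in 1D

Let $P=\{v_1<\dots<v_n\}$, with $n\ge2$. We may assume that every range equals the distance to another point, so there are $O(n^2)$ candidate balls.

Fix an assignment. Call an index interval $[a,b]$ *left-closed* if no ball centered in $\{v_a,\dots,v_b\}$ contains a point to the left of $v_a$. Let $\lambda(b)$ be the largest $a\le b$ for which $[a,b]$ is left-closed, and let $l(b)$ be the smallest index of a point in the ball of $v_b$.

**Lemma 1.** *We have $\lambda(b)=\min\big(\{b\}\cup\{\lambda(j):l(b)\le j<b\}\big)$. The graph is strongly connected iff $\lambda(n)=1$ and, for every $b<n$, some ball centered in $\{v_{\lambda(b)},\dots,v_b\}$ contains $v_{b+1}$.*

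*Proof.* The union of $\{b\}$ and the intervals $[\lambda(j),j]$, for $l(b)\le j<b$, is a left-closed interval. Conversely, if $[a,b]$ is left-closed, then $a\le l(b)$ and each of the intervals $[a,j]$ is left-closed, so $a\le\lambda(j)$. This proves the recurrence.

The points reachable from a given point are consecutive. Hence, the graph is strongly connected iff every interval other than $[1,n]$ has an outgoing edge. If $[a,b]$ has no outgoing edge, then neither does its subinterval $[\lambda(b),b]$. It therefore suffices to test the latter intervals. ∎

The algorithm sweeps the points from left to right. To test for interference at most $k$, a state at $v_i$ consists of:

- the set $Z_i$ of at most $k$ chosen balls that contain $v_i$, exactly one of which is centered at $v_i$;
- for each ball of $Z_i$, the minimum of $\lambda(j)$ over its points $v_j$ with $j\le i$.

**Correctness.** The sets $Z_1,\dots,Z_n$ describe an assignment iff every two consecutive sets agree on the balls that contain both points. By Lemma 1, the state at $v_i$ and the set $Z_{i+1}$ determine $\lambda(i+1)$, and hence the next state. The value stored for the ball centered at $v_i$ is $\lambda(i)$. Every ball relevant to the test of Lemma 1 at index $i$ belongs to $Z_i$, so the test can be performed on the state.

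**Complexity.** There are $n^{O(k)}$ states and transitions. Trying $k=1,2,\dots$ and using (1) with the bound $\mathrm{OPT}=O(\log n)$ of [6] gives the following.

**Theorem 2.** *The strong version of 1D MinInterference can be solved in time $n^{O(\mathrm{OPT}_{sc})}$, and hence in time $n^{O(\log n)}$.*

## 3 A Lower Bound for MinInterference in 1D

### 3.1 Our Approach

Suppose that $v$ transmits to a point $w>v$. The right half of its ball makes the connection. The left half ends at $2v-w$, and so it reports the choice of $v$ and $w$ to a distant part of the line. We use this endpoint to carry a number: the sender encodes the number, and moving the receiver subtracts from it. Since $K$ balls can pass over a point at the price of interference $K$, we can carry $K$ numbers simultaneously.

These numbers will be the loads of $K$ machines in the following form of Graph Balancing [5]. Machine $a$ has an integer capacity $T_a\ge0$. Each of $J$ jobs has a positive integer size and two distinct allowed machines. A *schedule* places every job on an allowed machine without exceeding any capacity. We write $T$ for an upper bound on all sizes and capacities.

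Section 3.2 introduces a path problem in which every point has its own interference limit, and reduces it to MinInterference. Sections 3.3 and 3.4 encode Graph Balancing in the path problem. Section 3.5 encodes 3-SAT in Graph Balancing, and Section 3.6 combines the three steps.

### 3.2 From Routes to Range Assignments

We first construct clusters of prescribed interference. A set $M\subseteq P$ is *isolated* if its distance from $P\setminus M$ exceeds $\operatorname{diam}M$.

**Lemma 3.** *Let $M\subseteq P$ be isolated, and consider a valid assignment for $P$ with sink $s$. Some point of $M$ lies in at least $\mathrm{OPT}(M)$ balls centered in $M$. If $s\notin M$, the bound improves to $\mathrm{OPT}(M)+1$.*

*Proof.* A ball centered in $M$ that contains a point of $P\setminus M$ contains all of $M$. Let $u=s$ if $s\in M$, and otherwise let $u$ be the center of such a ball. Every point of $M$ reaches $u$ within $M$: follow its path to $s$ until the path meets $u$ or is about to leave $M$, in which case the current ball contains $u$. Thus the restriction to $M$, with the range of $u$ reset to zero, is valid for $M$. If $s\notin M$, the ball of $u$ adds one at every point of $M$. ∎

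A set $M$ of at least two integers is *$h$-light* if it has a valid assignment of interference at most $h$ in which its two extreme points have interference at most $h-1$. In such an assignment we may assume that the sink has range zero and that no range exceeds $\operatorname{diam}M$.

The set $\{0,1,2\}$ is $2$-light, with sink $1$. Its optimum is $2$, because a valid assignment has two balls that each contain at least two of the three points.

We use the doubling operation behind the known logarithmic lower bound (see [3, 8]). Let $M^{(1)}=M\cup(M+2\operatorname{diam}M+1)$, and let $M^{(c)}$ be the result of $c$ doublings.

**Lemma 4.** *$\mathrm{OPT}(M^{(c)})\ge\mathrm{OPT}(M)+c$. If $M$ is $h$-light, then $M^{(c)}$ is $(h+c)$-light.*

*Proof.* It suffices to consider $c=1$. Both copies of $M$ are isolated and one of them misses the sink, so Lemma 3 gives the first claim. For the second, use the light assignment in both copies, and let the sink of the right copy transmit to the rightmost point of the left copy. The new ball contains only that point and the right copy. ∎

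A *route instance* is a finite set $X$ of rationals with integer *limits* $\kappa:X\to\{0,\dots,C\}$, where $\kappa(\max X)=0$. An *arc* $(v,w)$ has *tail* $v\in X$ and *head* $w\in X$. It *covers* a point $y\in X\setminus\{v,w\}$ if
$$v-|vw|\le y<v+|vw| .$$
Note that this interval is closed on the left only. For $v<w$, we call $2v-w$ the *left end* of the arc.

A *route* is an increasing path from $\min X$ to $\max X$. Every point that is not on the route has a *return arc*, directed to its predecessor in $X$. A route is *feasible* if every $y$ is covered by at most $\kappa(y)$ route arcs. It is *strongly feasible* if this still holds when the return arcs are counted as well.

**Lemma 5.** *Given a route instance and a set $M$ of at least two integers, one can construct a set $X[M]$ of at most $2^{C+1}|X||M|$ integers such that:*

1. *if there is a strongly feasible route and $M$ is $h$-light, then $X[M]$ is $(h+C+1)$-light;*
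2. *if there is no feasible route, then $\mathrm{OPT}(X[M])\ge\mathrm{OPT}(M)+C+2$.*

*Proof.* Scale and translate so that $X\subseteq\{0,\dots,L\}$, and let $z=\max X$. Put $\varphi(x)=2L^2x+x^2$. Then
$$|\varphi(y)-\varphi(v)|=|yv|\,(2L^2+y+v).$$
Hence, $\varphi$ preserves strict comparisons of distances from $v$, and it breaks ties in favor of the left point. It follows that $(v,w)$ covers $y\ne v$ iff $\varphi(y)$ is strictly closer to $\varphi(v)$ than $\varphi(w)$ is.

Let $M_y$ be a copy of $M^{(C-\kappa(y))}$ for $y\ne z$, and let $M_z$ be a copy of $M^{(C+1)}$. Put $\Delta=\operatorname{diam}M_z$, and place the leftmost point of $M_y$ at $3\Delta\varphi(y)$. The union of these clusters is $X[M]$.

Every cluster is isolated. A distance between points of $M_v$ and $M_y$ differs from $3\Delta|\varphi(y)-\varphi(v)|$ by at most $\Delta$. Therefore:

(∗) The smallest ball that has a given center in $M_v$ and meets $M_w$ contains exactly $M_v$, the nearer extreme point of $M_w$, and the clusters of the points covered by $(v,w)$.

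*Part 1.* Use the light assignments of Lemma 4 inside the clusters. Each $v\ne z$ has one outgoing arc $(v,w)$, a route arc or a return arc. Give the sink of $M_v$ the corresponding ball of (∗). Return arcs lead to the route and the route leads to $z$, so the assignment is valid.

Ignore for a moment the balls that contain only an extreme point of a cluster. For $y\ne z$, the interference in $M_y$ is at most
$$(h+C-\kappa(y))+1+\kappa(y)=h+C+1.$$
The same bound holds in $M_z$, and the bound is smaller by one at the extreme points of every cluster. A cluster receives at most one arc from the left (a route arc) and at most one from the right (a return arc), so its extreme points can absorb the ignored balls. The two extreme points of $X[M]$ receive no such ball.

*Part 2.* Consider a valid assignment. If its sink is outside $M_z$, apply Lemmas 3 and 4 to $M_z$.

Otherwise, for every $w>\min X$, some ball centered in a cluster $M_v$ with $v<w$ meets $M_w$. Starting from $z$ and repeating this step gives a route, with a distinct ball for each arc. The route is infeasible, so some $y\neq z$ is covered by at least $\kappa(y)+1$ of its arcs. By (∗), their balls contain $M_y$. By Lemmas 3 and 4, some point of $M_y$ also lies in at least $\mathrm{OPT}(M)+C-\kappa(y)+1$ balls centered in $M_y$. ∎

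### 3.3 The Construction

Fix a Graph Balancing instance with $K$ machines. We build a route instance with $C=K+3$.

**Gates.** Job $j$ is represented by a *gadget* made of a *left gate*, numbered $2j-1$, and a *right gate*, numbered $2j$. The two gates correspond to the two allowed machines. For gate $i$, define:

- $a(i)$, its machine, and $p_i$, the size of its job;
- $\pi(i)$, the previous gate of the same machine, or $0$ if there is none;
- $\sigma_i=2^{\nu}$, where $\nu$ is the number of later jobs that allow machine $a(i)$;
- $\delta_i=2\sigma_ip_i$.

Thus $\sigma_{\pi(i)}=2\sigma_i$ whenever $\pi(i)\ne0$. We order the two gates of each job so that $\delta_{2j-1}\ge\delta_{2j}$.

Put $\eta=2^J(T+2)$. This number bounds both $\delta_i$ and $2\sigma_i(T+2)$. Set $q_0=0$ and $q_1=1000\eta$, and define from left to right
$$e_i=2q_i-q_{\pi(i)}+2\sigma_i,\qquad t_i=e_i-\delta_i,\qquad f_i=e_i+\delta_i,$$
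$$q_{2j}=\tfrac32\,e_{2j-1},\qquad q_{2j+1}=2e_{2j}-t_{2j-1}.$$
Let $r=\lceil\log_2q_{2J+1}\rceil$. Gate $i$ has three parts, in this order.

1. The *counter* consists of the points $q_i+\sigma_ix$, with *indices* $x=0,\dots,T_{a(i)}+2$.
2. The *fence* consists of *blocks* $B_0,\dots,B_r$. Block $B_\ell$ has $15$ points, numbered $0,\dots,14$, with spacing $g/2^\ell$. Block $B_0$ starts at $q_i+g$, and the gap between $B_\ell$ and $B_{\ell+1}$ is twice the spacing of $B_\ell$. We take $g=(t_i-q_i)/(33-18\cdot2^{-r})$, so that the last point of the fence is $t_i$.
3. The *early receiver* $e_i$ is followed by the *late receiver* $f_i$.

The set $X$ consists of all gates and three further points, $-q_1-1$, $0$ and $q_{2J+1}$.

When one gadget is under discussion, we write $q,t,e,f,\delta$ for its left gate, $q',t',e',f',\delta'$ for its right gate, and $q''$ for the point $q_{2j+1}$ that follows it. We also put $\mu=(q'+t')/2$.

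**Lemma 6.** *In every gadget,*
$$\tfrac53q\le e\le2q+\eta,\qquad 2.8e\le e'\le3e+\eta,\qquad 2.1e<\mu<q''/2,\qquad q''\le11q,$$
*and all earlier gadgets lie in $(0,2q/3]$.*

*Proof.* We use induction, with the additional claim that $q_i\le q/3$ for all gates $i$ of earlier gadgets. This claim gives the bounds on $e$. It also gives those on $e'$, because $q'=1.5e$ and $q/3\le e/5$.

Recall that $\eta\le q/1000$. We get $\mu\ge(4.3e-\eta)/2>2.1e$ and
$$q''-2\mu=2e'-t-q'-t'\ge e'-2.5e>0.$$
Moreover, $4.6e\le 2e'-e\le q''\le5e+3\eta\le11q$. Hence $q'\le q''/3$ and $f'\le e'+\eta\le\frac23(2e'-e)\le\frac23q''$, as required for the next gadget. ∎

In particular, $t_i-q_i\ge q_i/2$, so $g>15\eta$ and each counter ends well before its fence begins. We record two more facts.

- The spacing of the last block is at most $1$, whereas $\delta_i\ge2$.
- Since $32g<t_i-q_i<33g$, the midpoint of $[q_i,t_i]$ lies in the gap $(q_i+15g,\,q_i+17g)$ between $B_0$ and $B_1$.

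**Limits.** The following *base intervals* describe coverage that will turn out to be unavoidable:

- the *core* $\big[q_{\pi(i)}+2\sigma_i(T_{a(i)}+1),\ q_i\big)$ of each gate $i$;
- the *link interval* $[2f-q',f)$ of each gadget;
- the *control interval* $[q',f']$ of each gadget.

If $\pi(i)\ne0$, the core of gate $i$ starts at the next-to-last counter point of gate $\pi(i)$. The cores of one machine are therefore disjoint. A link interval contains only points of its own left gate, because $2f-q'>e/2\ge5q/6$. Hence the number $b(y)$ of base intervals containing a point $y\in X$ is at most $K+1$.

The three points outside the gates have limit $0$. A gate point $y$ has limit $\kappa(y)=b(y)+\alpha(y)$, where the *allowance* $\alpha(y)$ is $2$ for

- the points of a counter other than its last two,
- the points numbered $1,2,3$ in each block,
- the early receivers, and
- the point $t$ of each **left** gate,

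and is $1$ for all other gate points.

**Complexity.** By Lemma 6, $r=O(J+\log T)$, so $|X|=O(J(J+T))$. All coordinates have the common denominator $2^J(33\cdot2^r-18)$ and use $O(J+\log T)$ bits.

### 3.4 The Correctness of the Construction

A *carry arc* of gate $i$ goes from a point of its counter, of index $x_i$, to one of its receivers. Put $\theta_i=0$ for the early receiver and $\theta_i=1$ for the late one. The left end of the carry arc is
$$q_{\pi(i)}+2\sigma_i\,(x_i-1-\theta_ip_i). \tag{2}$$
Thus a carry arc covers the core of its gate. In the counter of gate $\pi(i)$, it covers exactly the indices that are at least $x_i-1-\theta_ip_i$.

#### 3.4.1 From a Schedule to a Route

**Lemma 7.** *If a schedule exists, then a strongly feasible route exists.*

*Proof.* Put $\theta_i=1$ if the job of gate $i$ is placed on $a(i)$, and $\theta_i=0$ otherwise. Let $x_0=2$ and $x_i=x_{\pi(i)}+\theta_ip_i$. Then $2\le x_i\le T_{a(i)}+2$.

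The route starts with $-q_1-1,\ 0,\ q_1$. In gate $i$ it visits the counter indices $0,1,\dots,x_i$ and takes the carry arc given by $\theta_i$. In a left gate it continues from $e$ to $f$ if necessary, and then takes the *link arc* $(f,q')$. In a right gate it takes the *control arc*, which goes from the chosen receiver directly to $q''$.

The first two arcs cover nothing. All later route arcs have positive left ends, so the three points of limit $0$ are covered by no route arc.

A return arc covers a point only if the gap after its tail is shorter than the gap before it. Among the points off the route, this happens only at the first points of $B_1,\dots,B_r$. Each of these return arcs covers the points $1,2,3$ of its block.

Charge to $b(y)$ the coverage of cores by their carry arcs, of link intervals by their link arcs, and of control intervals by their control arcs. We check that the remaining coverage is at most $\alpha(y)$.

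- *The counter of gate $i$.* An index at most $x_i-2$ is covered by one step along the counter and by the carry arc of gate $i$. By (2), the carry arc of the next gate of this machine starts at index $x_i-1$. An index at least $x_i-1$ is therefore covered at most by these two carry arcs. At the last two indices, the second of them is already charged.
- *A fence point.* It is covered by the carry arc of its gate, and the points numbered $1,2,3$ by at most one return arc as well. The only other coverage is at the point $t$ of a left gate. If the job is placed on the left gate's machine, the control arc is $(e',q'')$, with left end $t$, and $(e,f)$ is not used. Otherwise $(e,f)$ is used, with left end $t$, and the control arc $(f',q'')$ has left end $t+2\delta'>t$. In both cases $t$ is covered twice in total.
- *A receiver.* An early receiver is covered at most by its carry arc and the control arc. A late receiver is covered at most by the control arc. ∎

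#### 3.4.2 From a Route to a Schedule

Fix a feasible route. From now on, "arc" means an arc of this route.

**Observation 8.** *Every arc $(v,w)$ with $w>q_1$ has a positive left end, that is, $v>w/2$.*

*Proof.* The point $0$ has limit $0$, so it is on the route. The arc leaving it does not cover $-q_1-1$, so its head is $q_1$. No later arc covers $0$. ∎

Call $(y,y')$ a *pair* if $y<y'<y''$ are consecutive points of $X$ with $|y'y''|\ge|yy'|$.

**Observation 9.** *For a pair $(y,y')$, the arcs with tails to the right of $y'$ cannot exhaust the limits of both $y$ and $y'$.*

*Proof.* If one of the two points is off the route, the arc passing over it covers it. Otherwise, the arc leaving $y'$ covers $y$. Either way, one of them is covered by an arc whose tail is at most $y'$. ∎

**Lemma 10.** *Let $u$ be a fence point. Suppose that every point $y<u$ of its gate is covered by at least $b(y)$ arcs with tails to the right of $u$. Then no arc goes from $u$ to a point beyond the block of $u$.*

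*Proof.* By Observation 9, it suffices to show that such an arc would cover a pair of points of allowance $1$ that lie in this gate to the left of $u$.

Measure positions from the start of the block, in units of its spacing. Then $u$ has a position $o\in\{0,\dots,14\}$, and the head has position at least $16$.

If $o\ge6$, the arc covers the points numbered $o-2$ and $o-1$, and both numbers are between $4$ and $13$. If $o\le5$, the left end is at most $2o-16\le-6$. The arc then covers the last two points of the previous block, at positions $-6$ and $-4$. In the case of $B_0$, it covers the last two counter points instead, whose positions are in $[-1,0)$. ∎

**Lemma 11.** *The route contains a carry arc of every gate, and in every gadget at least one of the two carry arcs has a late receiver. Moreover, each counter point is covered by a separate arc for each base interval containing it. These arcs have tails to the right of the counter, and the arc for a core is the carry arc of that core's gate.*

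*Proof.* We treat the gadgets from right to left. Fix a gadget, and call the carry arcs of later gadgets *outer arcs*. By induction they exist, and they cover their cores.

*Step 1: the arc that leaves the gadget.* Let $D=(v,w)$ be the arc with $v\le f'<w$. By Observation 8 and Lemma 6, $v>q''/2>\mu$, so $v$ is in the right gate. The left end of $D$ is at most
$$2v-q''=t+2(v-e')\le t+2\delta'\le f. \tag{3}$$
Thus $D$ covers $f$ and all points of the right gate to the left of $v$. Each of the latter points $y$ is covered by $b(y)$ arcs among $D$ and the outer arcs. By Lemma 10, no arc other than $D$ leaves a block of the right fence.

*Step 2: the arc over $\mu$.* Let $A'$ be the arc passing over $\mu$. It differs from $D$, since $v>\mu$. By Step 1, its tail is not in the first block of the right fence. By Observation 8, its tail exceeds $\mu/2>1.05e>f$. Hence the tail is in the right counter, and the left end of $A'$ is at most
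$$2(q'+\eta)-\mu<0.9e+2\eta<t-2.$$

*Step 3: $f$ is on the route.* The only base intervals containing $f$ are cores of later gates. The outer arcs and $A'$ therefore cover $f$ at least $b(f)$ times, and $D$ exhausts its limit. So no arc passes over $f$, and $f$ is on the route.

The arc $F$ leaving $f$ has head at least $q'$, so it covers the link interval. Consequently, every point $y\in[t-2,f)$ is covered by at least $b(y)$ arcs among the outer arcs, $A'$ and $F$.

*Step 4: $A'$ is a carry arc.* Suppose that $v\le t'$. By (3), the left end of $D$ is at most $t-2\delta'<t-2$. Then $D$ covers the points numbered $12$ and $13$ in the last block of the left fence. These points lie in $[t-2,t)$, form a pair, and have allowance $1$. Together with Step 3, this contradicts Observation 9.

Hence $v\in\{e',f'\}$. By Step 1, the route avoids the right fence, so the head of $A'$ is $e'$ or $f'$. Thus $A'$ is a carry arc, and it covers its whole core.

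*Step 5: the left gate has a carry arc.* Every point $y<f$ of the left gate is now known to be covered by at least $b(y)$ arcs among the outer arcs, $A'$ and $F$. By Lemma 10, the route avoids the left fence.

Let $A$ be the arc passing over that fence. Its head is $e$ or $f$, because $f$ is on the route. Its tail exceeds $e/2\ge5q/6$, so by Lemma 6 it lies in the left counter. Thus $A$ is a carry arc. The outer arcs, $A'$, $F$ and $D$ give the claim about base intervals.

*Step 6: one receiver is late.* Suppose that $A$ ends at $e$ and $A'$ ends at $e'$. The outer arcs, $D$ and $A'$ exhaust the limit $b(t')+1$ of $t'$. The arc $(e',f')$ would cover $t'$, so it is not used, and $v=e'$. By (3), $D$ covers $t$.

The route also contains $(e,f)$, which covers $t$. So $t$ is covered by $A$, $D$ and $(e,f)$, in addition to the $b(t)$ arcs of Step 3. This exceeds $\kappa(t)=b(t)+2$. ∎

**Lemma 12.** *If a feasible route exists, then a schedule exists.*

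*Proof.* Let $x_i,\theta_i$ describe the carry arcs of Lemma 11, and put $x_0=2$. We show by induction on $i$ that
$$x_i\ge x_{\pi(i)}+\theta_ip_i . \tag{4}$$
If $\pi(i)=0$, this follows from (2) and Observation 8.

Otherwise, let $x=x_{\pi(i)}$, which is at least $2$ by induction. Suppose that (4) fails. Then $x_i-1-\theta_ip_i\le x-2$, so the carry arc of gate $i$ covers the indices $x-2$ and $x-1$ in the counter of gate $\pi(i)$. These two points form a pair, and the carry arc of gate $\pi(i)$ covers them too.

If such a point is not among the last two of the counter, both carry arcs are additional to the $b(y)$ arcs of Lemma 11, and its allowance is $2$. If it is among the last two, the carry arc of gate $\pi(i)$ is additional, and its allowance is $1$. Both limits are therefore exhausted, contrary to Observation 9. This proves (4).

Summing (4) over the gates of machine $a$, and using $x_i\le T_a+2$ at the last one, gives $\sum_{i:\,a(i)=a}\theta_ip_i\le T_a$. By Lemma 11, every job has a gate $i$ with $\theta_i=1$. Place the job on $a(i)$. ∎

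### 3.5 From Satisfiability to Graph Balancing

By a *formula* we mean a CNF formula in which each clause has between one and three literals, on distinct variables, and each variable occurs in between one and three clauses. By the sparsification lemma [7] and the standard linear-size replacement of variables by copies [10], ETH implies the following. There is a constant $c_0>0$ such that satisfiability of formulas with $m$ clauses cannot be decided in $O(2^{c_0m})$ time.

Bringmann, Dürr and Węgrzycki [2] proved a tight ETH bound for Bin Packing with few bins. We need two allowed machines per job, and a number of machines that may grow with $m$, so we give a direct proof. It uses two devices from their reduction: a dump machine, and a greedy reuse of digit positions among constraints that involve different machines.

**Lemma 13.** *Given a formula with $m$ clauses and an integer $1\le K\le m$, one can construct in polynomial time a Graph Balancing instance with at most $7K+15$ machines, $O(m)$ jobs and $T=m\,2^{O(m/K)}$ that has a schedule iff the formula is satisfiable.*

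*Proof.* Let $s=\lceil m/K\rceil$. Each variable shares a clause with at most six others. Color the variables greedily with seven colors, and cut the color classes into at most $3K+7$ *groups* of size at most $s$. No clause contains two variables of one group. Also split the clauses into at most $K$ groups of size at most $s$.

Two clauses *conflict* if they belong to the same clause group, or if they contain variables of a common variable group. Each clause conflicts with fewer than $10s$ others. Greedily give each clause $c$ a *position* $\operatorname{pos}(c)\in\{0,\dots,10s-1\}$, so that conflicting clauses have different positions.

There are two machines $(G,\mathrm{true})$ and $(G,\mathrm{false})$ for each variable group $G$, one machine for each clause group, and a *dump*. A *cell* is a machine other than the dump together with a position. Each cell has a *quota*. On a variable machine, every quota is $1$. On a clause machine, the quota at the position of one of its clauses $c$ is $|c|-1$, and the other quotas are $0$. The capacity of each of these machines is the number whose base-$6$ digits are its quotas.

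The jobs are as follows.

- A variable $x$ of group $G$ has a job of size $\sum_{c\ni x}6^{\operatorname{pos}(c)}$, allowed on $(G,\mathrm{true})$ and $(G,\mathrm{false})$.
- An occurrence of $x$ in a clause $c$ has a job of size $6^{\operatorname{pos}(c)}$. It is allowed on the machine of $c$ and on $(G,\beta)$, where $\beta$ is the value of $x$ that falsifies this literal.
- A cell at position $\ell$ has as many *filler* jobs as its quota. They have size $6^\ell$ and are allowed on the cell's machine and on the dump.

The capacity of the dump is the total size of the variable and occurrence jobs. The total capacity thus equals the total size, and every schedule fills every machine exactly.

At most three jobs can contribute to a cell of a variable machine, and at most five to a cell of a clause machine, each with digit $1$. There are therefore no carries, and a schedule meets every quota exactly.

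Given a schedule, set $x=\beta$ if the job of $x$ is on $(G,\beta)$. By the quota of a clause $c$, one of its occurrence jobs is on a variable machine. The job of that variable cannot be on the same machine, so the literal is true.

Conversely, given a satisfying assignment, place the variable jobs according to it. For each clause, put the job of one true literal on its variable machine, and the remaining occurrence jobs on the clause machine. No quota is exceeded. Complete all quotas with fillers. The remaining fillers fill the dump exactly. ∎

### 3.6 The Lower Bounds

**Theorem 14.** *Given a formula with $m$ clauses and integers $1\le K\le\sqrt m$ and $d\ge1$, one can construct in time $2^{O(dm/K)}$ a set $P$ of integers and a number $k=\Theta(dK)$ such that*

- *if the formula is satisfiable, then $\mathrm{OPT}(P)\le k$;*
- *otherwise, $\mathrm{OPT}(P)\ge k+d$.*

*Proof.* Apply Lemma 13 and then the construction of Section 3.3. The resulting route instance has limits at most $C=7K+18$. Since both $K$ and $\log m$ are $O(m/K)$, we have $2^{C+1}|X|=2^{O(m/K)}$.

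Let $P_0=\{0,1,2\}$ and $P_{\ell+1}=X[P_\ell]$. Put $P=P_d$ and $k=2+d(C+1)$. If the formula is satisfiable, Lemmas 7 and 5 show that $P$ is $k$-light. Otherwise, Lemmas 12 and 5 give $\mathrm{OPT}(P)\ge2+d(C+2)=k+d$.

Each substitution multiplies the number of points by $2^{O(m/K)}$ and adds $O(m)$ bits to the coordinates. This gives the time bound. ∎

Our main result follows by choosing $K$ and $d$.

**Theorem 15.** *Assume ETH. For both versions of 1D MinInterference, the following hold.*

1. *No algorithm running in $n^{o(\log n)}$ time solves the problem, even up to a constant additive error.*
2. *For any function $f$, no algorithm decides whether the optimum is at most $k$ in $f(k)\,n^{o(k)}$ time, and none computes a $(1+\varepsilon)$-approximation in $f(\varepsilon)\,n^{o(1/\varepsilon)}$ time.*
3. *No polynomial-time algorithm has additive error $o(\sqrt{\log n})$.*

*Proof.* By (1), in either version the optimum of the instance of Theorem 14 is at most $k+1$ for a satisfiable formula, and at least $k+d$ otherwise. Thus an algorithm with additive error at most $d-2$ decides satisfiability.

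*Part 1.* Take $K=\lfloor\sqrt m\rfloor$ and a sufficiently large constant $d$. The instance has size $2^{O(\sqrt m)}$, so the algorithm would decide satisfiability in $2^{o(m)}$ time.

*Part 2.* Take $d=2$ and a large constant $K$, so that $k=\Theta(K)$. Run the decision algorithm with threshold $k+1$, or the approximation algorithm with $\varepsilon=1/(k+2)$. Either decides satisfiability. The instance has size $2^{O(m/K)}$, so the total time is $O(2^{\gamma_Km})$, where $\gamma_K\to0$ as $K\to\infty$. For large $K$ we have $\gamma_K<c_0$.

*Part 3.* Take $K=\lfloor\sqrt m\rfloor$ and $d=\lceil\gamma\sqrt m\rceil$, for a constant $\gamma>0$. The instance has size $2^{O(\gamma m)}$. The additive error is therefore $o(\sqrt m)$, which is at most $d-2$ for large $m$. The total time is $2^{O(\gamma m)}$, where the hidden constant does not depend on $\gamma$. A sufficiently small $\gamma$ contradicts ETH. ∎

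The instances in Part 1 have integer coordinates of only $O(\log^2n)$ bits. We have made no attempt to optimize the constants in the exponents.
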